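# Mean prevalence and stable recurrent outbreaks in an SIS epidemic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The endemic equilibrium of the heterogeneous SIS reaction–diffusion model with standard incidence was recently shown not to attract all solutions. We determine what it still predicts. In every environment and for all diffusion rates, its prevalence bounds the long-time mean prevalence of every solution. We then show that this is the only restriction on a periodic epidemic curve measured relative to the equilibrium. Every continuous nonnegative periodic function with mean at most one is a uniform limit of such curves, produced by orbitally stable solutions with smooth, time-independent coefficients on an interval. The equilibrium can also have prevalence above 99% while a stable periodic solution has prevalence below 1% at every place and time. The bound follows from an exact identity. The cycles come from a heat equation with harmonic-mean feedback, and their amplitudes need not be small.

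## 1. Introduction

Spatial epidemic models are used to predict how much of a mobile population is infected when transmission and recovery vary from place to place. The prediction is usually read from an equilibrium. We ask how far this is justified for the model of Allen, Bolker, Lou and Nevai [1]:

$$
\begin{cases}
S_t=d_S\Delta S-f(x,S,I),& x\in\Omega,\\
I_t=d_I\Delta I+f(x,S,I),& x\in\Omega,
\end{cases}
\qquad f=\beta(x)\frac{SI}{S+I}-\gamma(x)I,
\tag{1.1}
$$

with Neumann boundary conditions. The unknowns are the susceptible and infected densities in a bounded smooth domain $\Omega$. The diffusion rates are positive constants, and the transmission rate $\beta$ and recovery rate $\gamma$ are positive Hölder continuous functions on $\overline\Omega$. The mass $M=\int_\Omega(S+I)\,dx$ does not change in time. The *prevalence* of a solution is

$$
\mathcal P(t)=\frac1M\int_\Omega I(t,x)\,dx .
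$$

A positive steady state $(S^*,I^*)$ is called an endemic equilibrium. One exists exactly when the basic reproduction number satisfies $\mathcal R_0>1$, and it is then unique for each $M$ [1]. Since (1.1) is homogeneous of degree one, its prevalence $\mathcal P^*$ is independent of $M$. The dependence of endemic equilibria on movement has been studied extensively; see [1, 10], and [6] for patch models.

The stability of the equilibrium was left open in [1]. Peng and Liu [11] proved global stability when $d_S=d_I$ or $\beta/\gamma$ is constant. Bai, Du, Li and Zhou [2] gave conditions for local stability, and a global result for $\beta>2\gamma$ is reported in [9]. Li, Song, Zhang and Zhou [9] then showed that convergence fails in general: on an interval, nonconstant periodic solutions exist for some $\beta>\gamma$. Their solutions bifurcate from the equilibrium and stay close to it, and their stability was not determined. This leaves open whether the equilibrium is still a good approximation to the long-time behavior, or gives any information about it.

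Our first result is a statement about all solutions that holds in place of convergence.

**Theorem 1.1.** *Suppose $\mathcal R_0>1$. There is a constant $C$, depending only on $\Omega,d_S,d_I,\beta,\gamma$, such that every positive solution of (1.1) satisfies*

$$
\int_{t_1}^{t_2}\bigl(\mathcal P(t)-\mathcal P^*\bigr)\,dt\le C\qquad\text{for all }0\le t_1<t_2 .
$$

*If the solution does not converge uniformly to the endemic equilibrium, then $\int_0^T(\mathcal P-\mathcal P^*)\,dt\to-\infty$ as $T\to\infty$.*

Thus every upper estimate for $\mathcal P^*$ holds on average for every solution. Our main result is a converse.

Call a nonconstant positive periodic solution *stable* if, on perturbations of zero mass, the Floquet multiplier $1$ is algebraically simple and all other multipliers lie inside the unit circle. On an interval, such a solution attracts all $H^1$-close solutions of the same mass exponentially, with asymptotic phase. It also persists, and remains stable, under uniformly small changes of $\beta$ and $\gamma$ [7, §§8.2–8.3]. By homogeneity, its prevalence curve is approached, up to a time shift, from an open set of initial data.

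**Theorem 1.2.** *Let $\Omega=(0,1)$, and let $P\ge0$ be continuous and $T$-periodic. The following are equivalent.*

1. $\frac1T\int_0^TP(t)\,dt\le1$.
2. *For every $\delta>0$ there are $d_I>d_S>0$ and positive $\beta,\gamma\in C^\infty[0,1]$, with $\mathcal R_0>1$, for which (1.1) has a stable solution of minimal period $T$ satisfying*
$$
\sup_t\left|\frac{\mathcal P(t)}{\mathcal P^*}-P(t)\right|<\delta .
$$

In particular, outbreaks of any height relative to $\mathcal P^*$ can recur stably, separated by periods of near extinction. The model has no immunity, delay or seasonal forcing. The equilibrium can also be wrong in absolute terms.

**Theorem 1.3.** *Let $\Omega=(0,1)$, $\theta\in(0,1)$ and $\delta>0$. There are $d_I>d_S>0$ and positive $\beta,\gamma\in C^\infty[0,1]$ such that $\mathcal R_0>1$ and $|\mathcal P^*-\theta|<\delta$, while (1.1) has a stable periodic solution with*

$$
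\frac{I(t,x)}{S(t,x)+I(t,x)}<\delta\qquad\text{for all }t\text{ and }x .
$$

In these constructions $d_I/d_S$ is large and, unlike in [9], $\beta-\gamma$ changes sign. The value of $\mathcal P^*$ obtained in Theorem 1.2 is small.

Theorem 1.1 uses the auxiliary-function method for time averages [3, 12]. Here a linear functional gives the exact bound. For the other two theorems we take from [9] the idea of prescribing the equilibrium and solving for the coefficients, with rapidly diffusing infected individuals.

The main difficulty is that the cycles can be far from the equilibrium, so local bifurcation theory does not reach them. We pass to a limit in which the susceptible equation is linear, and tune it so that finitely many harmonics of one frequency are neutral. A weak nonlinearity built from Poisson kernels then selects the required waveform. The profiles used for this tuning are parabolic analogues of nonradiating sources [5], and resemble the flatness parametrization of the heat equation [8]. They must also keep $S$ positive.

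Section 2 proves Theorem 1.1. Section 3 shows that a suitable cycle of the limiting problem gives stable periodic solutions of (1.1). Section 4 constructs such cycles and proves Theorems 1.2 and 1.3.

## 2. The mean prevalence of an arbitrary solution

Write $p=d_S$, $q=d_I$, $N=S+I$, $r=I/N$ and $r^*=I^*/(S^*+I^*)$. Expanding the square shows that

$$
f=aS+cI-\beta N(r-r^*)^2,\qquad a=\beta (r^*)^2,\quad c=\beta(1-r^*)^2-\gamma .
\tag{2.1}
$$

**Lemma 2.1.** *There are $\Psi_S,\Psi_I\in C^2(\overline\Omega)$, independent of $M$, such that $\varrho=\Psi_I-\Psi_S>0$ and every positive solution satisfies*

$$
\mathcal P^*-\mathcal P(t)=\frac1M\frac d{dt}\int_\Omega(\Psi_SS+\Psi_II)\,dx+\frac1M\int_\Omega\varrho\,\beta N(r-r^*)^2\,dx .
\tag{2.2}
$$

*Proof.* The function $pS^*+qI^*$ is harmonic with zero normal derivative, so it equals a constant $K_*$. Integration gives $K_*|\Omega|=M\bigl(p(1-\mathcal P^*)+q\mathcal P^*\bigr)$.

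Let $\mathcal H=-\Delta+a/p-c/q$, with Neumann conditions. From $q\Delta I^*+aS^*+cI^*=0$ we obtain $\mathcal HI^*=aK_*/(pq)>0$. Hence the principal eigenvalue of $\mathcal H$ is positive, and

$$
\mathcal H\varrho=\frac{1-\mathcal P^*}q+\frac{\mathcal P^*}p
$$

has a solution $\varrho>0$ on $\overline\Omega$. Testing with $I^*$ gives $\int a\varrho=\mathcal P^*|\Omega|$. We may therefore solve the Neumann problem $p\Delta\Psi_S+a\varrho=\mathcal P^*$. Then $\Psi_I=\Psi_S+\varrho$ satisfies $q\Delta\Psi_I+c\varrho=\mathcal P^*-1$. By (1.1) and (2.1),

$$
\frac d{dt}\int(\Psi_SS+\Psi_II)=\mathcal P^*\!\int S+(\mathcal P^*-1)\int I-\int\varrho\,\beta N(r-r^*)^2,
$$

which is (2.2). ∎

**Proof of Theorem 1.1:** The quantity $M^{-1}\int(\Psi_SS+\Psi_II)$ is bounded by $\max(\|\Psi_S\|_\infty,\|\Psi_I\|_\infty)$. Integrating (2.2) gives the first assertion.

If $\int_0^T(\mathcal P-\mathcal P^*)$ does not tend to $-\infty$, then (2.2) gives $\int_0^\infty\!\int N(r-r^*)^2<\infty$. We have

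$$
I_t\le q\Delta I+\|\beta\|_\infty I,\qquad S_t\le p\Delta S+\|\gamma\|_\infty I .
$$

Mass conservation and the $L^1$–$L^\infty$ estimate for the heat semigroup therefore bound first $I$ and then $S$. By parabolic estimates, time translates along any sequence $t_j\to\infty$ have a locally uniformly convergent subsequence. The limit is a bounded entire solution with $I=r^*N$.

This limit solves $I_t=q\Delta I+(\beta(1-r^*)-\gamma)I$. The operator on the right is self-adjoint, with simple largest eigenvalue $0$ and eigenfunction $I^*$. Boundedness for all real $t$ forces $I$ to be a constant multiple of $I^*$. Then $N=I/r^*$ is the same multiple of $S^*+I^*$, and the mass shows that the multiple is one. So the solution converges. ∎

## 3. From a limiting cycle to stable periodic solutions

### 3.1. The limiting problem

Fix $\ell>0$, $L\in(\ell,\infty]$, a finite nonnegative measure $\mu$ on $[0,\ell]$, and a function $k$ with

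$$
k\in C^2[0,\infty),\quad k\ge0,\quad k(0)=1,\quad k'(0)=0,\quad \operatorname{supp}k\subset[0,\ell).
\tag{3.1}
$$

The limiting problem asks for $\omega>0$ and functions $U(t,x)$, $W(t)$, of period $2\pi$ in $t$, such that

$$
\omega U_t=U_{xx}-k''(x)W(t)\quad\text{in }(0,L),\qquad \int\Bigl(1-\frac{kW}U\Bigr)d\mu=0 .
\tag{3.2}
$$

We impose Neumann conditions, with boundedness at infinity when $L=\infty$. The constraint says that $W$ is the harmonic mean of $U/k$ with respect to $\mu$.

Let $E=H^1(0,\ell)$, with $\|v\|_E^2=|v(0)|^2+\|v'\|_2^2$. Bounded sets of measures are precompact in the dual $E^*$. For a Banach space $Y$, let $\mathbb A(Y)$ be the space of series $v=\sum v_ne^{int}$ with norm $\sum\|v_n\|_Y<\infty$, and put $\mathbb A=\mathbb A(\mathbb C)$. Integer subscripts on periodic functions denote Fourier coefficients. By Wiener's lemma [4], nowhere vanishing elements of the algebra $\mathbb A(E)$ are invertible.

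For $z\notin(-\infty,0]$ define, using the Neumann resolvent on $(0,L)$,

$$
k_z=-(z-\partial^2)^{-1}k''=k-z(z-\partial^2)^{-1}k .
$$

By the method of images, this resolvent has norm at most $2/|z|$ on $L^\infty$ when $\operatorname{Re}z\ge0$. For such $z$, uniformly in $L$,

$$
\|k_z\|_\infty\le3\|k\|_\infty,\qquad \|k_z\|_\infty\le\frac{2\|k''\|_\infty}{|z|},\qquad \|\partial_zk_z\|_\infty\le\frac{6\|k\|_\infty}{|z|}.
\tag{3.3}
$$

A *limiting cycle* consists of a real $W\in\mathbb A$ with $W_0=1$ and $W_1\ne0$, and numbers $B>0$ and $\omega>1/2$, with the following property: $W$ and

$$
U=k+B+\sum_{n\ne0}W_nk_{i\omega n}e^{int}
\tag{3.4}
$$

are positive on $\mathbb R\times[0,\ell]$ and satisfy (3.2).

By (3.3), $U_t\in\mathbb A(C[0,\ell])$, so the constraint gives $W_t\in\mathbb A$. The linearized constraint is

$$
\int\frac kU\Bigl(w-\frac WUu\Bigr)d\mu=0 .
\tag{3.5}
$$

We fix phases with the functional $\phi(w)=w_1/W_1-w_{-1}/W_{-1}$, evaluated at $x=0$ if $w$ depends on $x$. Thus $\phi(W)=0$ and $\phi(W_t)=2i$. The cycle is *admissible* if it has three further properties.

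**(H1)** The map $w\mapsto w(\cdot,0)\delta_0+(1-2kW/U)w\,\mu$ has norm at most $1/4$ from $\mathbb A(E)$ to $\mathbb A(E^*)$.

**(H2)** Let $w\in\mathbb A$ and $b,\alpha\in\mathbb C$, with $\phi(w)=0$. If (3.5) holds for
$$
u=w_0k+b+\sum_{n\ne0}\bigl(w_nk_{i\omega n}+\alpha\,in\,W_n\,\partial_zk_{i\omega n}\bigr)e^{int},
$$
then $(w,b,\alpha)=w_0(W,B,0)$.

**(H3)** Let $w\in\mathbb A$ and $\lambda\ne0$, with $\operatorname{Re}\lambda\ge0$ and $|\operatorname{Im}\lambda|\le\omega/2$. If (3.5) holds for $u=\sum_nw_nk_{\lambda+i\omega n}e^{int}$, then $w=0$.

### 3.2. The inverse construction of the coefficients

Fix $s_0>0$. Let $\Lambda\to\infty$, and choose finite lengths $L_\Lambda\to L$. On $[0,L_\Lambda]$ put

$$
d_S=1,\qquad d_I=q=\Lambda^{3/2},\qquad s=\Lambda k+s_0,\qquad h=1-\Lambda k/q .
$$

Since $k''=0$ almost everywhere on $\{k=0\}$, dominated convergence gives $\int|k''|/s\to0$. Choose smooth functions $\mu_\Lambda\ge0$, supported in $[0,\ell)$, that converge weakly to $\mu$ as measures. Set

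$$
\eta=\Lambda^{-1/8}+\Bigl(\int\frac{|k''|}s\Bigr)^{1/2},\qquad m=\mu_\Lambda+\frac{|k''|}{\eta s}.
$$

Then $\eta\to0$, $m$ is bounded in $L^1$, and $m\to\mu$ in $E^*$. Define

$$
\beta=\Lambda\eta\,m\,\frac{s+h}{h^2},\qquad
\gamma=\frac{\beta s}{s+h}-\frac{s''}h=\frac\Lambda h\Bigl(\frac{\eta ms}h-k''\Bigr).
\tag{3.6}
$$

These coefficients are continuous and nonnegative, and vanish for $x\ge\ell$. We make them smooth and positive in Section 3.6. Since $f(x,s,h)=s''=-qh''$, the pair $(s,h)$ is a positive equilibrium.

**Theorem 3.1.** *Suppose that (3.2) has an admissible cycle. For all large $\Lambda$, system (1.1) on $(0,L_\Lambda)$ with the coefficients above has a stable periodic solution*

$$
S=\Lambda U^\Lambda(\omega_\Lambda t,x),\qquad I=h(x)W^\Lambda(\omega_\Lambda t,x),
$$

*and $(U^\Lambda,W^\Lambda,\omega_\Lambda)\to(U,W,\omega)$ in $\mathbb A(E)^2\times\mathbb R$.*

When $L=\infty$, the lengths $L_\Lambda$ may grow arbitrarily fast. This is needed for Theorem 1.3. In the proof, constants $C$ are independent of large $\Lambda$.

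### 3.3. The equations for the Fourier coefficients

For $S=\Lambda\tilde U(\tilde\omega t,x)$ and $I=h\tilde W(\tilde\omega t,x)$, system (1.1) becomes exactly

$$
\tilde\omega\tilde U_t-\tilde U_{xx}=-k''\tilde W-\eta g,\qquad
\frac{\tilde\omega h^2\tilde W_t-q(h^2\tilde W_x)_x}{\Lambda\eta}=hg,
\tag{3.7}
$$

where

$$
g=m\tilde W\Bigl(1-\frac{(s+h)\tilde W}{\Lambda\tilde U+h\tilde W}\Bigr).
$$

Write $\tilde V=(\tilde U,\tilde W)$, $V=(U,W)$ and $\mathbb X=\mathbb A(E)^2$. Define

$$
\mathcal N_\Lambda(\tilde V)=\bigl(-k''\tilde W-\eta g,\ \ hg+\tilde W(\cdot,0)\delta_0\bigr)\in\mathbb A(E^*)^2 .
$$

Since $U>0$, these maps converge in $C^2$ on a fixed ball about $V$ in $\mathbb X$ to

$$
\mathcal N_\infty(\tilde V)=\bigl(-k''\tilde W,\ \ \tilde W(1-k\tilde W/\tilde U)\mu+\tilde W(\cdot,0)\delta_0\bigr).
$$

For $F\in E^*$, let $\mathcal G_\Lambda(z)F$ and $\mathcal K_\Lambda(z)F$ be the restrictions to $[0,\ell]$ of the weak Neumann solutions on $(0,L_\Lambda)$ of

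$$
zu-u''=F,\qquad \frac{zh^2w-q(h^2w')'}{\Lambda\eta}+w(0)\delta_0=F .
\tag{3.8}
$$

Put $\mathcal M_\Lambda=\operatorname{diag}(\mathcal G_\Lambda,\mathcal K_\Lambda)$.

**Lemma 3.1.** *For $\operatorname{Re}z\ge0$ we have $\|\mathcal K_\Lambda(z)\|_{E^*\to E}\le1$. If also $|z|\ge1/4$, then*

$$
\|\partial_z^j\mathcal M_\Lambda(z)\|\le C|z|^{-j}\quad(j=0,1,2),\qquad \|\mathcal G_\Lambda(z)F\|_E\le C|z|^{-1/2}\|F\|_{L^2}.
\tag{3.9}
$$

*In operator norm, $\mathcal K_\Lambda(z)$ converges to the map sending $F$ to the constant $\langle F,1\rangle$, uniformly on bounded subsets of $\Sigma=\{0\}\cup\{|\arg z|\le3\pi/4\}$. Also $\mathcal G_\Lambda(z)$ converges to the corresponding operator for $(0,L)$, locally uniformly in $\Sigma\setminus\{0\}$.*

*Proof.* Test (3.8) with $\bar u$ and $\bar w$. All terms on the left have arguments between $0$ and $\arg z$. Hence, for $z\in\Sigma$,

$$
\|u'\|_2^2+|z|\|u\|_2^2\le C|\langle F,\bar u\rangle|,\qquad
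\frac q{\Lambda\eta}\|hw'\|_2^2+|w(0)|^2\le C|\langle F,\bar w\rangle| .
$$

The second constant is $1$ if $\operatorname{Re}z\ge0$, and $q/(\Lambda\eta)\to\infty$. These estimates give solvability and, with Cauchy's estimates, all the bounds.

A solution of $zv=dv''$ on $[\ell,L_\Lambda]$ with $v'(L_\Lambda)=0$ satisfies

$$
\int_\ell^{L_\Lambda}v=Y_d(z)v(\ell),\qquad dv'(\ell)=-zY_d(z)v(\ell),\qquad
Y_d(z)=\frac{\tanh\bigl((L_\Lambda-\ell)\sqrt{z/d}\bigr)}{\sqrt{z/d}} .
\tag{3.10}
$$

Thus $\mathcal G_\Lambda$ depends on $\Lambda$ only through the Robin coefficient $zY_1(z)$ at $\ell$, which converges.

For $\mathcal K_\Lambda$, we have $\|w'\|_2=o(1)\|F\|$. Testing (3.8) with $1$ gives

$$
\langle F,1\rangle-w(0)=\frac z{\Lambda\eta}\Bigl(\int_0^\ell h^2w+Y_q(z)w(\ell)\Bigr).
$$

This is $o(1)\|F\|$ for bounded $z$, because $|zY_q(z)|\le C\sqrt{q|z|}$ and $\sqrt q/(\Lambda\eta)\le\Lambda^{-1/8}$. ∎

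The next lemma is used for both existence and stability. Consider a sequence $\Lambda\to\infty$ along which $V^\Lambda\to V$ in $\mathbb X$, $\omega_\Lambda\to\omega$ and $\lambda_\Lambda\to\lambda$, where $\operatorname{Re}\lambda_\Lambda\ge0$ and $|\operatorname{Im}\lambda_\Lambda|\le\omega_\Lambda/2$. Put $z_n=\lambda_\Lambda+i\omega_\Lambda n$, $\Xi_0=0$, and

$$
\Xi_n=in\,\frac{\mathcal M_\Lambda(z_n)-\mathcal M_\Lambda(i\omega_\Lambda n)}{\lambda_\Lambda}\,\mathcal N_\Lambda(V^\Lambda)_n\qquad(n\ne0).
$$

A difference quotient with zero increment means a derivative.

**Lemma 3.2.** *Let $v=(u,w)\in\mathbb X$ and $\alpha\in\mathbb C$ be bounded along the sequence, with $u_0$ precompact in $E$. Suppose that*

$$
v_n=\mathcal M_\Lambda(z_n)\bigl(\mathcal N_\Lambda'(V^\Lambda)v\bigr)_n+\alpha\Xi_n
\tag{3.11}
$$

*up to an error tending to zero in $\mathbb X$, the first component being omitted when $n=0$. Then a subsequence of $(v,\alpha)$ converges in $\mathbb X\times\mathbb C$. In the limit, $w$ is independent of $x$, (3.5) holds, and*

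$$
u_n=w_nk_{\lambda+i\omega n}+\alpha\,in\,W_n\frac{k_{\lambda+i\omega n}-k_{i\omega n}}\lambda\qquad(n\ne0).
$$

*Proof.* On the segment from $i\omega_\Lambda n$ to $z_n$ we have $|z|\ge|n|/4$. By Lemma 3.1 and dominated convergence, $\Xi$ converges in $\mathbb X$, and its second component tends to zero.

For $n\neq0$, the first component of $\mathcal M_\Lambda(z_n)(\mathcal N_\Lambda'v)_n$ equals $-\mathcal G_\Lambda(z_n)(k''w_n)$, up to terms whose norms sum to $O(\eta)$. For each $n$ this is precompact in $E$, and its norm is at most $C|n|^{-1/2}\|w_n\|_E$. Hence $u$ and $\alpha$ converge along a subsequence.

The second component of (3.11) now reads $w=T_\Lambda w+y_\Lambda$, with $y_\Lambda$ convergent. By (H1) and $\|\mathcal K_\Lambda\|\le1$, we have $\|T_\Lambda\|\le1/2$. The operators $T_\Lambda$ converge strongly, so the Neumann series shows that $w$ converges. Passing to the limit in (3.11) gives the remaining assertions. ∎

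### 3.4. Existence of the periodic solution

For real $(\tilde V,\tilde\omega)$ near $(V,\omega)$, consider the equations

$$
\tilde V_n=\mathcal M_\Lambda(i\tilde\omega n)\,\mathcal N_\Lambda(\tilde V)_n,\qquad \phi(\tilde W)=0 .
$$

For $n=0$, replace the first component by

$$
\tilde U_0=(-\partial^2+\delta_0)^{-1}\bigl(-k''\tilde W_0-\eta g_0+(1+B)\delta_0\bigr),
\tag{3.12}
$$

with Neumann conditions on $(0,\ell)$. Write this system as $\mathcal S_\Lambda(\tilde V,\tilde\omega)=0$ in $\mathbb X\times\mathbb R$. By Lemma 3.1, $\mathcal S_\Lambda(V,\omega)\to0$, and the derivatives $\mathcal S'_\Lambda$ are uniformly Lipschitz near $(V,\omega)$.

The estimates in the proof of Lemma 3.2 show that $\mathcal S'_\Lambda(V,\omega)$ is the sum of a uniformly invertible triangular operator, an operator of norm $O(\eta)$, and a compact operator. It is therefore Fredholm of index zero.

It is also bounded below uniformly in $\Lambda$. Otherwise, Lemma 3.2 with $\lambda_\Lambda=0$ would give a nonzero limit $(v,\alpha)$ with $\phi(w)=0$ and $(-\partial^2+\delta_0)u_0=-k''w_0$. Testing with $1$ gives $u_0(0)=0$, and then $u_0-w_0k$ is constant. By (H2), $(v,\alpha)=w_0(V,0)$. But $0=u_0(0)=w_0(1+B)$, a contradiction.

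The contraction mapping theorem, applied to the Newton map with this fixed derivative, now gives solutions $(V^\Lambda,\omega_\Lambda)\to(V,\omega)$. Extend their Fourier coefficients to $(0,L_\Lambda)$ by (3.8), and extend $U_0^\Lambda$ as a constant. The series converge in $H^1(0,L_\Lambda)$.

The zeroth coefficient of the second equation in (3.7) reads

$$
q(hW^\Lambda_0)''+\Lambda(k''W^\Lambda_0+\eta g_0)=0 .
$$

So $\int(k''W^\Lambda_0+\eta g_0)=0$, and the point masses in (3.12) cancel. Hence (3.7) holds. The solution is positive on $[0,\ell]$ by convergence, and on $[\ell,L_\Lambda]$ by the maximum principle. By parabolic regularity it is smooth in time with values in $H^1$. Its minimal period is $2\pi/\omega_\Lambda$, because $W_1^\Lambda\ne0$.

### 3.5. The Floquet multipliers

Write the linearization of (3.7) as $\omega_\Lambda v_t=\mathcal J(t)v$. Its period map is compact. Suppose that stability fails along a sequence $\Lambda\to\infty$. Then there are $\alpha$, $\lambda_\Lambda$ and a $2\pi$-periodic $v=(u,w)\ne0$ such that $\operatorname{Re}\lambda_\Lambda\ge0$, $|\operatorname{Im}\lambda_\Lambda|\le\omega_\Lambda/2$, and

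$$
(\lambda_\Lambda+\omega_\Lambda\partial_t-\mathcal J)v=-\alpha V_t^\Lambda,\qquad \phi(w)=0,\qquad \int_0^{L_\Lambda}\Bigl(u+\frac{hw}\Lambda\Bigr)dx=0 .
\tag{3.13}
$$

To obtain $v$, take the periodic factor of a Floquet solution independent of $V_t^\Lambda$, or a generalized eigenfunction for the multiplier $1$. Then subtract a multiple of $V_t^\Lambda$ to arrange $\phi(w)=0$.

Since $(V_t^\Lambda)_n=in\,\mathcal M_\Lambda(i\omega_\Lambda n)\mathcal N_\Lambda(V^\Lambda)_n$, the resolvent identity for (3.8) turns (3.13) into (3.11). If $\alpha=0$ and $v=0$ on $[0,\ell]$, uniqueness for the ordinary differential equations satisfied by the $v_n$ gives $v=0$ everywhere. We may therefore normalize $\|v\|_{\mathbb X}+|\alpha|=1$. After passing to a subsequence, one of three cases occurs.

*Case 1: $\operatorname{Re}\lambda_\Lambda\to\infty$.* The function $(\hat u,\hat w)=v+(\alpha/\lambda_\Lambda)V_t^\Lambda$ is nonzero, by the phase condition. It satisfies (3.11) with $\alpha=0$, for all $n$ and both components. By (3.9) and (H1),

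$$
\|\hat u\|\le o(1)(\|\hat u\|+\|\hat w\|),\qquad \|\hat w\|\le\tfrac12\|\hat w\|+C\|\hat u\| .
$$

This is impossible.

In the other two cases $\lambda_\Lambda\to\lambda$. By (3.10), $(-\partial^2+\delta_0)u_0$ is a bounded sequence of measures on $[0,\ell]$. Hence $u_0$ is precompact in $E$, and Lemma 3.2 gives a nonzero limit $(v,\alpha)$.

*Case 2: $\lambda\ne0$.* The limit has $u_0=w_0k_\lambda$. Apply (H3) to $w+(\alpha/\lambda)W_t$ to see that this function vanishes. Applying $\phi$ gives $\alpha=0$, and then $v=0$, a contradiction.

*Case 3: $\lambda=0$.* The limit $u_0-w_0k$ is constant, so (H2) gives $(v,\alpha)=w_0(V,0)$. We exclude this by the mass condition. Before the limit, its zeroth Fourier coefficient reads

$$
\int_0^\ell\Bigl(u_0+\frac{hw_0}\Lambda\Bigr)+Y_1(\lambda_\Lambda)\,u_0(\ell)+\frac{Y_q(\lambda_\Lambda)}\Lambda\,w_0(\ell)=0 .
$$

For the solution in (3.10) with value $1$ at $\ell$, integration by parts gives

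$$
Y_d(z)=\int|v|^2+\frac dz\int|v'|^2 .
$$

Also $Y_d(0)>0$. Thus $1$, $Y_1(\lambda_\Lambda)$ and $Y_q(\lambda_\Lambda)/\Lambda$ lie in one closed quadrant. Divide these three numbers by the sum of their moduli, and pass to limits $\theta_0,\theta_1,\theta_2$. The limits lie in one closed quadrant and are not all zero. We obtain

$$
w_0\Bigl(\theta_0\int_0^\ell(k+B)+\theta_1B+\theta_2\Bigr)=0 .
$$

Since $B>0$, the bracket is nonzero. So $w_0=0$, again a contradiction. This proves Theorem 3.1. ∎

### 3.6. Smoothing the coefficients

Fix a large $\Lambda$. Replace $m$ by a smooth, strictly larger function that is uniformly close to it on $[0,L_\Lambda]$. Both coefficients in (3.6) become strictly positive. Next replace $k$ by a smooth function, close in $C^2$, whose derivative vanishes at both endpoints. Define $s,h,\beta,\gamma$ by the same formulas.

The new coefficients are smooth, positive and uniformly close to the old ones. The new pair $(s,h)$ is a positive equilibrium. Hence $\mathcal R_0>1$ and

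$$
\mathcal P^*=\int h\Big/\!\int(s+h).
$$

The stable periodic solution persists, with an arbitrarily small change.

## 4. Construction of a limiting cycle

**Proposition 4.1.** *Let $P$ be a positive trigonometric polynomial with $P_0=1$ and $P_1\ne0$, and let $\delta>0$. There are $\ell$, a function $k$ satisfying (3.1), measures $\mu_\varepsilon$, and a number $b^\circ>0$ with the following property. For every $R\in(0,\infty]$ and all small $\varepsilon>0$, problem (3.2) with $L=R/\varepsilon$ and $\mu=\mu_\varepsilon$ has an admissible cycle. It satisfies $\|W-P\|_\infty<\delta$, and $B/\varepsilon\to b^\circ$ as $\varepsilon\to0$.*

Let $K$ be the degree of $P$, and let $\mathcal V$ be the space of real trigonometric polynomials of degree at most $K$. Fix a closed ball $\mathcal B$ about $P$ in $\{A\in\mathcal V:A_0=1\}$ on which $A>0$, $A_1\ne0$ and $\|A-P\|_\infty<\delta/2$.

We first construct a main profile that makes the harmonics $1,\dots,K$ neutral. We then choose a feedback that selects $P$, and realize it by adding small auxiliary profiles. The parameter $\varepsilon$ is chosen last.

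### 4.1. Profiles with a compactly supported response

Define monic polynomials of degree $2K$ by

$$
G(z)=\prod_{n=1}^K(z^2+n^2),\qquad G_n(z)=\frac{zG(z)}{z-in}\quad(|n|\le K).
$$

Suppose that $\kappa\in C_c^{4K+2}[0,\ell)$ and $\kappa=x^{4K}/(4K)!+O(x^{4K+2})$ at $0$. Put $k=G(\partial^2)\kappa$. Then $G_n(\partial^2)\kappa$ has value $1$ and derivative $0$ at the origin, and it solves $(in-\partial^2)u=-k''$. Consequently, for every $L$,

$$
k_{in}=G_n(\partial^2)\kappa,\qquad k_{in}(0)=k(0)=1\qquad(1\le|n|\le K).
\tag{4.1}
$$

The periodic response to an input $A\in\mathcal B$ is therefore $Q_{A,t}(\partial^2)\kappa$, where

$$
Q_{A,t}(z)=\sum_{|n|\le K}A_ne^{int}G_n(z).
$$

For $z>0$ we have

$$
Q_{A,t}(z)=G(z)\int_0^\infty ze^{-zs}A(t+s)\,ds>0 .
$$

Also $Q_{A,t}(0)=G(0)>0$, and the leading coefficient is $A(t)>0$. Hence the compact family $\mathcal Q=\{Q_{A,t}:A\in\mathcal B,\ t\in\mathbb R\}$ satisfies

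$$
Q(\xi^2)\ge c(1+|\xi|)^{4K}\qquad(Q\in\mathcal Q,\ \xi\in\mathbb R)
\tag{4.2}
$$

for some $c>0$.

Let $\hat\kappa(\zeta)=\int_0^\infty e^{-\zeta x}\kappa\,dx$. On the half-line, the function $1-k_z(0)$ equals

$$
D[\kappa](z)=\sqrt z\,G(z)\,\hat\kappa(\sqrt z).
$$

**Lemma 4.1.** *There is $\kappa_0\in C_c^\infty[0,\infty)$ such that:*

- (a) $\kappa_0=x^{4K}/(4K)!+O(x^{4K+2})$ *at* $0$;
- (b) $Q(\partial^2)\kappa_0\ge0$ *for all* $Q\in\mathcal Q$;
- (c) $|\hat\kappa_0(\zeta)|\ge c(1+|\zeta|)^{-4K-1}$ *for* $|\arg\zeta|\le\pi/4$, *with* $c>0$;
- (d) $|\arg D[\kappa_0]'(in)|<\pi/4$ *for* $1\le n\le K$.

*Proof.* **Step 1: phases.** Consider finite products $T(z)=\prod_j(1+\theta_jz)$ with $\theta_j>0$. The vectors $(\arg T(in))_{n=1}^K$ form a semigroup in the torus $(\mathbb R/2\pi\mathbb Z)^K$, so their closure is a subgroup.

If this subgroup were proper, there would be integers $l_n$, not all zero, with $\sum l_n\arctan(n\theta)\in2\pi\mathbb Z$ for all $\theta>0$. Differentiation gives $\sum l_nn/(1+n^2\theta^2)=0$. This is impossible, since the poles are distinct.

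We can thus fix a finite set $\mathcal T$ of such products, including $T=1$, whose phase vectors are $\pi/8$-dense in the maximum metric.

**Step 2: a profile with slowly varying logarithmic derivative.** Let $\Theta$ be smooth and nondecreasing on $[0,1)$, zero on $[0,1/2]$, and equal to $1/(1-y)$ for $y$ near $1$. For an integer $N$ and $X\ge4N$, put

$$
\psi(x)=x^{2N}(1+x)e^{-x}e^{-X\Theta(x/X)}\quad(0\le x<X),
$$

and extend it by zero. Its logarithmic derivative is

$$
\xi=\frac{2N}x-\frac x{1+x}-\Theta'(x/X).
$$

Considering $x\le X/2$ and $x\ge X/2$ separately gives

$$
2N/x\le1+|\xi|,\qquad 1+\Theta'(x/X)\le2(1+|\xi|).
$$

Since $|\Theta^{(j+1)}|\le C_j(1+\Theta')^{j+1}$, it follows that $|\xi^{(j)}|\le C_jN^{-1}(1+|\xi|)^{j+1}$ for $j\ge1$.

The difference $\psi^{(j)}/\psi-\xi^j$ is a linear combination of products $\prod_l\xi^{(j_l)}$, with $\sum(j_l+1)=j$ and some $j_l\ge1$. Therefore

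$$
|\psi^{(j)}/\psi-\xi^j|\le C_jN^{-1}(1+|\xi|)^j,
$$

with constants independent of $N$ and $X$. By (4.2), we may fix $N>2K+\max_{\mathcal T}\deg T$ so large that

$$
(TQ)(\partial^2)\psi>0\quad\text{on }(0,X)\qquad(T\in\mathcal T,\ Q\in\mathcal Q,\ X\ge4N).
\tag{4.3}
$$

**Step 3: the Laplace transform.** Without the cutoff, the profile is $\psi_\infty=x^{2N}(1+x)e^{-x}$, and

$$
\hat\psi_\infty(\zeta)=\frac{(2N)!\,(\zeta+2N+2)}{(1+\zeta)^{2N+2}} .
$$

Each derivative of the cutoff is bounded uniformly in $X$. Hence $(1+\partial)^{2N+1}(\psi-\psi_\infty)\to0$ in $L^1$ as $X\to\infty$. It follows that $\hat\psi/\hat\psi_\infty\to1$ uniformly on $\operatorname{Re}\zeta\ge0$. Fix $X$ so that $|\hat\psi|\ge|\hat\psi_\infty|/2$ there.

**Step 4: the order of vanishing.** By Step 1, choose $T\in\mathcal T$ so that the derivative of $\sqrt z\,G(z)T(z)\hat\psi(\sqrt z)$ at $z=in$ has argument at most $\pi/8$ in modulus, for $1\le n\le K$. Let $N'=N-2K-\deg T$. For small $\theta>0$, put

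$$
\kappa_0=c_\theta(1+\theta\partial^2)^{N'}T(\partial^2)\psi .
$$

Since $\psi=x^{2N}+O(x^{2N+2})$, a suitable $c_\theta>0$ gives (a). Moreover,

$$
\hat\kappa_0=c_\theta(1+\theta\zeta^2)^{N'}T(\zeta^2)\hat\psi .
$$

This gives (c), and it gives (d) when $\theta$ is small.

For (b), consider $\partial^{2j}(TQ)(\partial^2)\psi$ with $0\le j\le N'$. Near either end of $(0,X)$, the highest derivative dominates and is positive. Near $0$ this follows from $\psi\sim x^{2N}$, because the order is at most $2N$. Near $X$ it follows from $\psi^{(l)}/\psi\sim\xi^l$ and $\xi\to-\infty$. These neighborhoods are independent of $Q$ and $\theta$, and (b) holds in them by the binomial expansion. On the remaining compact interval, (b) follows from (4.3) for small $\theta$. ∎

**Lemma 4.2.** *Let $y\in\mathbb C$ satisfy $2|yA_1|<1$ for all $A\in\mathcal B$. There is a real function $\kappa^y\in C^{4K+2}(\mathbb R)$, supported in $[-X,X]$, such that $Q(\partial^2)\kappa^y\ge0$ for all $Q\in\mathcal Q$, and*

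$$
G_n(\partial^2)\kappa^y(0)=
\begin{cases}1,&n=0,\\ y,&n=1,\\ 0,&2\le n\le K.\end{cases}
$$

*Proof.* The $G_n$ are multiples of the Lagrange polynomials for the nodes $in$, $|n|\le K$. They form a basis of the polynomials of degree at most $2K$. Hence some real even polynomial $\pi$ of degree at most $4K$ has the prescribed values, with the conjugate values for $n<0$.

We have $Q_{A,t}(\partial^2)\pi(0)=1+2\operatorname{Re}(yA_1e^{it})>0$. So $Q(\partial^2)\pi>0$ in a neighborhood of $0$ that is independent of $Q$. Multiply $\pi$ by a cutoff that equals one near $0$ and has compact support in $(-X,X)$. Then add a large multiple of $\psi(|x|)$. By (4.3) with $T=1$, this gives the inequality everywhere. Since $2N>4K$, the prescribed values are unchanged. ∎

### 4.2. The amplitude equations

For $\rho\in(0,1)$ and an angle $\vartheta$, define

$$
y_\vartheta=-\frac{\rho e^{-i\vartheta}}{2P_1},\qquad Z^\vartheta[A]=A_0+y_\vartheta A_1e^{it}+\overline{y_\vartheta}A_{-1}e^{-it}.
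$$

Thus $Z^\vartheta[P]=1-\rho\cos(t-\vartheta)$. Given a finite nonnegative measure $\nu$ on the circle, put, for $A\in\mathcal V$ near $P$,

$$
\Pi[A]=\int\frac{d\nu(\vartheta)}{Z^\vartheta[A]},\qquad F(A)=A-A^2\,\Pi[A]\in\mathbb A .
$$

The map $F$ is homogeneous of degree one and commutes with time shifts. For now let $D=D[\kappa_0]$. The amplitude equations for $(A,\varpi)\in\mathcal B\times\mathbb R$ are

$$
in\varpi D'(in)A_n=F(A)_n\quad(1\le|n|\le K),\qquad \operatorname{Im}(A_1/P_1)=0 .
\tag{4.4}
$$

At a solution, define a linear map from $\mathcal V$ to its mean-zero subspace $\mathcal V^0$ by

$$
(\mathcal La)_n=\frac{(F'(A)a)_n}{D'(in)}-in\varpi a_n\qquad(1\le|n|\le K).
$$

The two symmetries give $\mathcal LA=\mathcal LA_t=0$. Call the solution *attracting* if $0$ is an algebraically simple eigenvalue of $\mathcal L|_{\mathcal V^0}$ and the other eigenvalues have negative real part. The linearization of (4.4) is then invertible. An attracting solution therefore persists under small changes of the numbers $D'(in)$ and $C^1$-small changes of $F$ that preserve the symmetries.

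**Lemma 4.3.** *There are $\rho$ and $\nu$, with total mass $|\nu|<1$, such that $F(P)$ is a negative constant and $(P,0)$ is an attracting solution of (4.4).*

*Proof.* Let $\sigma=\sqrt{1-\rho^2}$ and $\rho_1=(1-\sigma)/\rho$. The Poisson kernel formula is

$$
\frac1{1-\rho\cos t}=\frac1\sigma\sum_n\rho_1^{|n|}e^{int}.
\tag{4.5}
$$

For $c\in[0,1]$, the function $\Pi^c=1/P+c/P^2$ is positive and analytic. Define

$$
d\nu=\frac\sigma{2\pi}\sum_n\rho_1^{-|n|}\,\Pi^c_n\,e^{in\vartheta}\,d\vartheta .
$$

As $\rho\to1$, the series converges uniformly to $\Pi^c(\vartheta)$. So for $\rho$ near $1$, uniformly in $c$, the measure $\nu$ is positive and $|\nu|<1$. By (4.5), $\Pi[P]=\Pi^c$. Hence $F(P)=-c$, and $(P,0)$ solves (4.4).

First take $c=0$. Let $a\in\mathcal V^0$, and write $a_1=(a_r+ia_i)P_1$ with $a_r,a_i$ real. The radial part changes $\rho$ in the kernels, and the angular part shifts time. Therefore

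$$
F'(P)a=-a+a_iP_t-a_rP^2\,\rho\partial_\rho\Pi ,
$$

where $\partial_\rho$ is taken with $\nu$ fixed. By (4.5), $\rho\partial_\rho$ multiplies the $n$th coefficient of $\Pi=1/P$ by $\rho^2/\sigma^2+|n|/\sigma$. It follows that

$$
(F'(P)a)_1=-\Gamma a_rP_1,\qquad \Gamma=\sigma^{-2}+O(\sigma^{-1}).
$$

Fix $\rho$ so that $|\arg\Gamma|<\pi/4$.

If $a_1=0$, then $F'(P)a=-a$. Hence $\mathcal L|_{\mathcal V^0}$ is block triangular, with eigenvalues

$$
0,\qquad -\operatorname{Re}\frac{\Gamma}{D'(i)},\qquad -\frac1{D'(in)}\quad(2\le|n|\le K).
$$

By Lemma 4.1(d), all but the first have negative real part. Thus $(P,0)$ is attracting for $c=0$, and by continuity for small $c>0$. Fix such a $c$. ∎

### 4.3. The choice of $k$ and $\mu$

Shrink $\mathcal B$ so that $\rho|A_1|<|P_1|$ on it. Replace $\nu$ by a Riemann sum $\sum_{j=1}^J\nu_j\delta_{\vartheta_j}$ of total mass less than one. For small $\tau>0$, define

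$$
x_j=3jX,\qquad \ell=3(J+1)X,\qquad
\kappa=\kappa_0+\tau\sum_{j=1}^J\kappa^{y_{\vartheta_j}}(\cdot-x_j),\qquad k=G(\partial^2)\kappa .
$$

The supports of the summands are disjoint. We have $Q_{A,t}(\partial^2)\kappa\ge0$, and averaging in $t$ gives $k\ge0$. So (3.1) holds, and $k(x_j)=\tau$ for $j\ge1$.

Integration by parts gives $|\hat\kappa-\hat\kappa_0|\le C\tau(1+|\zeta|)^{-4K-1}$ for $\operatorname{Re}\zeta\ge0$. By Lemma 4.1(c), $\hat\kappa/\hat\kappa_0\to1$ uniformly on $|\arg\zeta|\le\pi/4$ as $\tau\to0$. From now on, $D=D[\kappa]$.

By (3.3) and Lemma 4.1(c), there is a constant $C_1$, depending only on $\kappa_0$ and $\mathcal B$, with the following property. For any Riemann sum and all sufficiently small $\tau$,

$$
\|k_z\|_\infty\le C_1,\qquad
\sum_{1\le|n|\le K}|A_n|\,\|k_{i\omega n}-k_{in}\|_\infty\le C_1|\omega-1|,\qquad
\sup_{|n|>K}\frac1{|D(in)|}\le C_1,
\tag{4.6}
$$

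whenever $\operatorname{Re}z\ge0$, $A\in\mathcal B$ and $|\omega-1|\le1/2$.

Choose first the Riemann sum fine enough, and then $\tau$ small enough. The solution in Lemma 4.3 continues to an attracting solution $(A^\circ,\varpi^\circ)$ of (4.4), with $A^\circ$ in the interior of $\mathcal B$ and

$$
b^\circ:=-F(A^\circ)_0>C_1|\varpi^\circ|+C_1^2\sum_{|n|>K}|F(A^\circ)_n| .
\tag{4.7}
$$

Indeed, before the perturbation the left side is $c>0$ and the right side is zero.

Finally, let

$$
\mu_\varepsilon=\delta_0+\varepsilon\sum_{j=1}^J\nu_j\delta_{x_j}+\varepsilon(1-|\nu|)\delta_\ell .
$$

Put $Z^j=U(\cdot,x_j)/k(x_j)$ for $0\le j\le J$. Since $k(\ell)=0$, the constraint in (3.2), multiplied by $Z^0$, becomes

$$
W-Z^0=\varepsilon\mathcal F,\qquad \mathcal F=Z^0\Bigl(1-W\sum_{j=1}^J\frac{\nu_j}{Z^j}\Bigr).
\tag{4.8}
$$

### 4.4. Existence and positivity of the cycle

Let $L=R/\varepsilon$, $\zeta=\sqrt z$ and $D_L(z)=1-k_z(0)$. The Neumann Green function gives

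$$
D_L(z)=\zeta\coth(\zeta L)\int k(x)\bigl(\cosh\zeta x-\tanh(\zeta L)\sinh\zeta x\bigr)dx ,
\tag{4.9}
$$

where $\tanh$ and $\coth$ equal $1$ if $L=\infty$. As $L\to\infty$, the functions $k_z$ converge uniformly on $[0,\ell]$, and $D_L\to D$, locally uniformly in $z\notin(-\infty,0]$. By (4.1), $D_L(in)=0$ for $1\le|n|\le K$.

We look for a cycle of the form

$$
W=A+\varepsilon H,\qquad \omega=1+\varepsilon\varpi,\qquad B=\varepsilon b .
$$

Here $A\in\mathcal B$ has $A_1/P_1$ real, and the real function $H\in\mathbb A$ contains only harmonics $|n|>K$. With $U$ given by (3.4), equation (4.8) is equivalent to

$$
b=-\mathcal F_0,\qquad
\frac{D_L(i\omega n)}\varepsilon A_n=\mathcal F_n\quad(1\le|n|\le K),\qquad
D_L(i\omega n)H_n=\mathcal F_n\quad(|n|>K).
\tag{4.10}
$$

Let $\varepsilon\to0$ with $(A,\varpi,b,H)$ bounded. By (3.3), the multipliers $k_{i\omega n}(x_j)$ converge uniformly in $n$, and their $\varpi$-derivatives are $O(\varepsilon)$. By (4.1) and Lemma 4.2, $Z^0\to A$ and $Z^j\to Z^{\vartheta_j}[A]$ for $j\geq1$. So $\mathcal F\to F(A)$.

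Hence (4.10) converges in $C^1$ to the system formed by (4.4) and

$$
b=-F(A)_0,\qquad D(in)H_n=F(A)_n\quad(|n|>K).
$$

This triangular system has a solution $(A^\circ,\varpi^\circ,b^\circ,H^\circ)$ with invertible linearization. For small $\varepsilon$, system (4.10) therefore has a solution with invertible linearization that converges to it.

We next check positivity. Clearly $W>0$. By (4.1) and (4.6),

$$
U\ge Q_{A,t}(\partial^2)\kappa+\varepsilon\bigl(b-C_1|\varpi|-C_1\|H\|_{\mathbb A}\bigr).
$$

The first term is nonnegative. By (4.6) and (4.7), the second is positive for small $\varepsilon$. So we have a limiting cycle, with $\|W-P\|_\infty<\delta$ and $B/\varepsilon\to b^\circ$.

The coefficient of $\delta_0$ in (H1) is $2(1-W/Z^0)=O(\varepsilon)$, and the other coefficients are also $O(\varepsilon)$. Thus (H1) holds.

For (H2), note that $(W,B,0)$ satisfies its hypotheses. Subtracting $w_0(W,B,0)$ reduces us to $w_0=0$. The hypotheses then describe the kernel of the complexified linearization of (4.10), which is trivial.

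### 4.5. Stability of the cycle

It remains to prove (H3). By (4.9), uniformly for large $L$,

$$
D_L(z)=\zeta\coth(\zeta L)\Bigl(\int k+O(|\zeta|)\Bigr)\qquad(z\to0,\ \operatorname{Re}z\ge0).
\tag{4.11}
$$

In this region $\tanh(\zeta L)$ is bounded. Also $\operatorname{Re}(\zeta\coth\zeta L)\ge0$, since $\zeta\coth\zeta L=\int_0^L(|v'|^2+z|v|^2)$ for $v=\sinh\zeta(L-x)/\sinh\zeta L$.

By (3.3), $D_L(z)\to1$ as $|z|\to\infty$ with $\operatorname{Re}z\ge0$, uniformly in $L$. The only nonzero zeros of $D$ in the closed right half-plane are the simple zeros $in$, $1\le|n|\le K$, and $D_L$ shares them. Together with (4.11), these facts give, for large $L$,

$$
|D_L(z)|\ge c\min\Bigl\{1,\ |z|^{1/2},\ \min_{1\le|n|\le K}|z-in|\Bigr\}\qquad(\operatorname{Re}z\ge0,\ z\ne0).
\tag{4.12}
$$

Suppose that (H3) fails along a sequence $\varepsilon\to0$, for some $\lambda\ne0$ and $w\ne0$. The linearization of (4.8) is

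$$
(\mathcal E_\lambda w)_n:=\varepsilon^{-1}D_L(\lambda+i\omega n)w_n-(\mathcal F'_\lambda w)_n=0\qquad(n\in\mathbb Z).
$$

Here $\mathcal F'_\lambda w$ is the derivative of $\mathcal F$ in the direction $(u,w)$, with $u$ as in (H3). By (3.3), $\|\mathcal F_\lambda'\|\le C$. Summing over $n$ gives $\inf_n|D_L(\lambda+i\omega n)|\le C\varepsilon$. Since $|\operatorname{Im}\lambda|\le\omega/2$, estimate (4.12) implies $|\lambda|\le C\varepsilon$. We may assume that $\lambda/\varepsilon\to\hat\lambda$, where $\operatorname{Re}\hat\lambda\ge0$.

Write $w=\tilde w+(\varepsilon\alpha/\lambda)W_t$ with $\phi(\tilde w)=0$, and normalize $\|\tilde w\|_{\mathbb A}+|\alpha|=1$. Differentiating (4.8) in time gives $\mathcal E_0W_t=0$. This expression is defined because $W_t$ has mean zero. Therefore

$$
\mathcal E_\lambda\tilde w+\alpha\,\frac\varepsilon\lambda(\mathcal E_\lambda-\mathcal E_0)W_t=0 .
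\tag{4.13}
$$

By the last bound in (3.3) and the convergence $W\to A^\circ$ in $\mathbb A$,

$$
\frac\varepsilon\lambda(\mathcal E_\lambda-\mathcal E_0)W_t\longrightarrow\sum_{1\le|n|\le K}in\,D'(in)A^\circ_ne^{int}\quad\text{in }\mathbb A .
$$

By (4.12) and (4.13), $\sum_{|n|>K}|\tilde w_n|=O(\varepsilon)$. Along a subsequence, $(\tilde w,\alpha)$ therefore converges to a nonzero pair $(a,\alpha)$, with $a$ in the complexification of $\mathcal V$.

The Green function also gives $|k_\lambda-k|\le C(|\lambda|^{1/2}+1/L)$ on $[0,\ell]$. Hence $\mathcal F'_\lambda\tilde w\to F'(A^\circ)a$. The harmonics $1\le|n|\le K$ of (4.13) yield

$$
\hat\lambda(a-a_0)-\mathcal La+\alpha A_t^\circ=0,\qquad a_1/P_1=a_{-1}/P_{-1}.
\tag{4.14}
$$

If $a_0=0$, this forces $(a,\alpha)=0$. Indeed, on the quotient of $\mathcal V^0$ by $A^\circ_t$, the spectrum of $\mathcal L$ lies in the open left half-plane. So $a$ is a multiple of $A_t^\circ$, the phase condition gives $a=0$, and then $\alpha=0$.

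Thus $a_0\ne0$. The zeroth harmonic of (4.13) now shows that $D_L(\lambda)/\varepsilon$ has a finite limit $d$, and that

$$
d\,a_0=(F'(A^\circ)a)_0 .
$$

By (4.11), $\operatorname{Re}d\ge0$. By (4.12), $|\lambda|=O(\varepsilon^2)$, so $\hat\lambda=0$. Since $\mathcal LA^\circ=0$, the mean-zero function $a-a_0A^\circ$ also satisfies (4.14), and it therefore vanishes. Euler's identity for $F$ gives

$$
d=F(A^\circ)_0=-b^\circ<0 .
$$

This contradiction proves (H3) and completes the proof of Proposition 4.1. ∎

### 4.6. Periodic solutions of the original system

Rescaling $x$ and $t$ changes the diffusion rates, $\beta$ and $\gamma$ by positive factors. It preserves $d_I/d_S$, prevalence and stability. We may therefore construct the solutions on any bounded interval and with any period.

**Proof of Theorem 1.2:** Assume statement 2. By Theorem 1.1, the mean of $\mathcal P/\mathcal P^*$ over a period is at most one. So the mean of $P$ is at most $1+\delta$ for every $\delta>0$, which gives statement 1.

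For the converse, take $T=2\pi$. By uniform approximation, it suffices to treat a target $\theta P$, where $0<\theta<1$ and $P$ is as in Proposition 4.1. Take $k$ and $b^\circ$ from that proposition, and choose $R<\infty$ so that

$$
\frac{\int k}{\int k+b^\circ R}=\theta .
$$

For small $\varepsilon$ we obtain an admissible cycle with $W$ as close to $P$, and $BL$ as close to $b^\circ R$, as we wish. Fix $\varepsilon$, and apply Theorem 3.1 with $L_\Lambda=L$ and $s_0=1$.

On $[\ell,L]$ we have

$$
W_n^\Lambda(x)=W_n^\Lambda(\ell)\,\frac{\cosh\zeta_n(L-x)}{\cosh\zeta_n(L-\ell)},\qquad \zeta_n^2=\frac{i\omega_\Lambda n}q .
$$

The quotient has modulus at most one and tends to one as $\Lambda\to\infty$. Hence $hW^\Lambda\to W$ uniformly on $\mathbb R\times[0,L]$.

The mass equals its time average, and $U_0^\Lambda$ is constant on $[\ell,L]$. So $M/\Lambda\to\int k+BL$. Also $\Lambda\mathcal P^*\to L/\int k$. Therefore, uniformly in $t$,

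$$
\frac{\mathcal P(t/\omega_\Lambda)}{\mathcal P^*}\longrightarrow\frac{\int k}{\int k+BL}\,W(t).
$$

The right side is arbitrarily close to $\theta P$. Fix a large $\Lambda$, smooth the coefficients as in Section 3.6, and rescale the interval and the period. ∎

**Proof of Theorem 1.3:** Apply Proposition 4.1 with $P=1+\frac12\cos t$ and $R=\infty$, and fix a small $\varepsilon$. Apply Theorem 3.1 with $s_0=1/\theta-1$ and $L_\Lambda=\Lambda^2$. The equilibrium $(s,h)$ has prevalence

$$
\mathcal P^*=\frac{\Lambda^2+O(1)}{(1+s_0)\Lambda^2+O(\Lambda)}\longrightarrow\theta .
$$

On $[0,\ell]$, the periodic solution satisfies $U^\Lambda\ge c>0$ and $W^\Lambda\le C$, with constants independent of $\Lambda$. On $[\ell,L_\Lambda]$, both functions are time-periodic solutions of heat equations with a Neumann condition at $L_\Lambda$. The maximum principle gives the same bounds there. Consequently

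$$
\frac I{S+I}\le\frac C{c\Lambda}
$$

at all places and times. Fix a large $\Lambda$, smooth the coefficients, and rescale the interval. ∎

## Declaration of AI use

This paper was written by an AI system. No proof relies on a computer calculation.

## References

[1] L. J. S. Allen, B. M. Bolker, Y. Lou and A. L. Nevai, Asymptotic profiles of the steady states for an SIS epidemic reaction-diffusion model, *Discrete Contin. Dyn. Syst.* 21 (2008), 1–20.

[2] X. Bai, W. Du, F. Li and M. Zhou, Stability analysis of an SIS epidemic model in heterogeneous environment, *CSIAM Trans. Life Sci.* 1 (2025), 280–298.

[3] D. A. Birch, Y.-K. Tsang and W. R. Young, Bounding biomass in the Fisher equation, *Phys. Rev. E* 75 (2007), 066304.

[4] S. Bochner and R. S. Phillips, Absolutely convergent Fourier expansions for non-commutative normed rings, *Ann. of Math.* 43 (1942), 409–418.

[5] A. J. Devaney and E. Wolf, Radiating and nonradiating classical current distributions and the fields they generate, *Phys. Rev. D* 8 (1973), 1044–1047.

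[6] D. Gao, How does dispersal affect the infection size?, *SIAM J. Appl. Math.* 80 (2020), 2144–2169.

[7] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840, Springer, 1981.

[8] B. Laroche, P. Martin and P. Rouchon, Motion planning for the heat equation, *Internat. J. Robust Nonlinear Control* 10 (2000), 629–643.

[9] F. Li, P. Song, K. Zhang and M. Zhou, Time-periodic solutions of an SIS epidemic model, arXiv:2610.29062 (2026).

[10] R. Peng, Asymptotic profiles of the positive steady state for an SIS epidemic reaction–diffusion model. Part I, *J. Differential Equations* 247 (2009), 1096–1119.

[11] R. Peng and S. Liu, Global stability of the steady states of an SIS epidemic reaction–diffusion model, *Nonlinear Anal.* 71 (2009), 239–247.

[12] I. Tobasco, D. Goluskin and C. R. Doering, Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems, *Phys. Lett. A* 382 (2018), 382–386.
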